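\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb}
\title[Mapping classes and bi--orderings]{Fixed points of mapping classes on the space of bi--orderings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\hC}{\widehat{C}}
\newcommand{\form}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\begin{abstract}
We study the action of outer automorphisms of free groups and surface groups on the space of bi--invariant orderings. Perron and Rolfsen showed that a fibered knot group is bi--orderable if all roots of the Alexander polynomial are positive, and Clay and Rolfsen showed that one positive root is necessary. We prove that one positive root is also sufficient, provided that the polynomial is irreducible and is not a polynomial in $t^m$ for any $m>1$. These two conditions are generic, and neither can be omitted. We give related criteria for closed surfaces, free group automorphisms and braids. We also show that the actions in question are faithful.
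\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
In this article we determine when a generic mapping class of a surface with one boundary component preserves a bi--invariant ordering of the fundamental group.

A {\bf bi--ordering} of a group $G$ is a total ordering which is invariant under left and right multiplication. We write $O(G)$ for the space of bi--orderings and $LO(G)$ for the space of left--invariant orderings. Koberda \cite{K} proved that $\Aut(G)$ acts faithfully on $LO(G)$ when $G$ is finitely generated and residually torsion--free nilpotent, and he raised the problem of understanding the action of $\Out(G)$ on $O(G)$. The fixed points of this second action have a topological meaning: $\phi$ fixes a point of $O(G)$ if and only if the mapping torus group $G\rtimes_\phi\bZ$ is bi--orderable.

Let $G$ be a finitely generated free group or the fundamental group of a closed orientable surface. Let $\Delta_\phi(t)$ be the characteristic polynomial of $\phi\in\Aut(G)$ on $H_1(G,\bZ)$. By a {\bf positive root} we mean a positive real root. There are two basic theorems. Perron and Rolfsen \cite{PR1,PR2} proved that $\phi$ preserves a bi--ordering if \emph{all} roots of $\Delta_\phi$ are positive. Clay and Rolfsen \cite{CR} proved that if $\phi$ preserves a bi--ordering, then \emph{at least one} root is positive.

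The gap between these conditions has received a good deal of attention. Linnell, Rhemtulla and Rolfsen \cite{LRR} extended the first theorem to certain polynomials with negative real roots. Knot groups were studied further in \cite{CGW,CDN}, braids in \cite{KR,CCR}, and finite groups of outer automorphisms in \cite{JL}.

Call $\Delta\in\bZ[t]$ {\bf nondegenerate} if it is irreducible over $\bQ$ and is not a polynomial in $t^m$ for any $m>1$. Our main result closes the gap for such polynomials.

\begin{thm}\label{t:main}
Let $S$ be a compact oriented surface of genus $g\geq1$ with one boundary component. Let $\phi$ be a homeomorphism of $S$ fixing $\partial S$ pointwise, and suppose that $\Delta_\phi$ is nondegenerate. Then $\phi$ preserves a bi--ordering of $\pi_1(S)$ if and only if $\Delta_\phi$ has a positive root.
\end{thm}

The Alexander polynomial of a fibered knot is the characteristic polynomial of its monodromy, so we obtain:

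\begin{cor}\label{c:knots}
The group of a fibered knot with nondegenerate Alexander polynomial is bi--orderable if and only if this polynomial has a positive root.
\end{cor}

Nondegeneracy is familiar from the Casson--Bleiler criterion for a mapping class to be pseudo-Anosov \cite{CB}. By a theorem of Rivin \cite{Ri}, it holds for a random mapping class with probability tending to one. In Section \ref{s:ex} we show that neither half of the hypothesis can be omitted.

No condition is placed on the remaining roots, which may all be nonreal. For example, the groups of the knots $6_2$ and $7_6$ are bi--orderable. The opposite conclusion for these two knots was announced in the preprint \cite{AM}, whose argument we have not examined. In view of this conflict, Section \ref{s:ex} contains a second, more elementary proof for these knots.

The method also applies to closed surfaces and to general automorphisms of the free group $F_n$.

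\begin{thm}\label{t:other}
The automorphism $\phi$ preserves a bi--ordering in each of the following cases.
\begin{enumerate}
\item $\phi$ is induced by an orientation--preserving homeomorphism of a closed surface, and $\Delta_\phi$ is nondegenerate and has more than two positive roots.
\item $\phi\in\Aut(F_n)$, and $\Delta_\phi$ is irreducible, has doubly transitive Galois group, and has more than one positive root.
\end{enumerate}
\end{thm}

We do not decide the borderline cases of exactly two positive roots in (1) and exactly one in (2).

A braid $\beta\in B_n$ acts on the homology of $F_n$ by a permutation, so a different polynomial is needed. Let $B_\beta(x)$ be the reduced Burau matrix and put $P_\beta(x,t)=\det(t-B_\beta(x))$.

\begin{thm}\label{t:braid}
Suppose that every irreducible factor of $P_\beta$ in $\bR[x^{\pm1},t^{\pm1}]$ vanishes at some point with $x,t>0$. Then $\beta$ preserves a bi--ordering of $F_n$. In particular, this holds if $P_\beta$ is irreducible over $\bQ$ and the closure of $\beta$ has at least two components.
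\end{thm}

Although fixed points are thus common, no nontrivial outer automorphism fixes every ordering. Koberda asked for an analogue of his faithfulness theorem for $\Out(G)$ and $O(G)$, and Morris \cite{Mo} showed that it fails for some nilpotent groups. For our groups it follows quickly from known results.

\begin{prop}\label{p:faithful}
If $G$ is free of finite rank at least two, or is the fundamental group of a closed orientable surface of genus at least two, then $\Out(G)$ acts faithfully on $O(G)$.
\end{prop}

The orderings in Theorem \ref{t:main} cannot in general be built from the lower central series of $G=\pi_1(S)$. We use that of $[G,G]$ instead. Ordering a free normal subgroup of infinite rank through its homology is an idea which appears in the work of Cai, Clay and Rolfsen \cite{CCR}. Our proof has two further steps. First, one positive root yields an ordered quotient of $H_1([G,G],\bR)$ in which the boundary curve survives. Second, every nonzero $\phi$--invariant submodule contains a nonzero multiple of the boundary curve, so that the quotient map is injective. The second step rests on a Chern class computation over the torus of unitary characters.

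\section{Positive representations and extensions of orderings}
We need a class of ordered representations which is closed under tensor products.

Let $W$ be a real representation of a group $\Gamma$. Suppose that $(\ell_i)$ is a family of linear functionals on $W$, indexed by a well--ordered set, whose kernels intersect trivially. The {\bf leading index} of $w\neq0$ is the least $i$ with $\ell_i(w)\neq0$, and the number $\ell_i(w)$ is its {\bf leading coefficient}. We call $W$ {\bf positive} if the family can be chosen so that each $\gamma\in\Gamma$ preserves leading indices, and multiplies leading coefficients of index $i$ by a constant $\rho_i(\gamma)>0$. The vectors with positive leading coefficient then form the positive cone of a $\Gamma$--invariant ordering of $W$.

\begin{lemma}\label{l:pos}
Subrepresentations and tensor products of positive representations are positive. If $W=W^0\supset W^1\supset\cdots$ are subrepresentations with trivial intersection and each $W^k/W^{k+1}$ is positive, then $W$ is positive.
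\end{lemma}
\begin{proof}
For a subrepresentation, restrict the functionals. For the last claim, regard the functionals for $W^k/W^{k+1}$ as functionals on $W^k$, extend them to $W$, and concatenate these families in order of $k$.

On $W\otimes W'$ use the functionals $\ell_i\otimes\ell'_j$, ordered lexicographically. Given $z\neq0$, let $i$ be least such that $z_i=(\ell_i\otimes1)z\in W'$ is nonzero. Then $z\in W_i\otimes W'$, where $W_i=\bigcap_{k<i}\ker\ell_k$. The subspace $W_i$ is invariant, and $\ell_i\circ\gamma=\rho_i(\gamma)\ell_i$ on it. Hence $(\gamma z)_k=0$ for $k<i$, and $(\gamma z)_i=\rho_i(\gamma)\gamma z_i$. If $j$ is the leading index of $z_i$, then $z$ and $\gamma z$ both have leading index $(i,j)$, and their leading coefficients differ by the factor $\rho_i(\gamma)\rho'_j(\gamma)$.
\end{proof}

The next statement is a form of the argument of Perron and Rolfsen; compare \cite{PR1,CCR}.

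\begin{prop}\label{p:ext}
Let $\phi\in\Aut(G)$, and let $N$ be a $\phi$--invariant normal subgroup which is free, of any rank. Suppose that $G/N$ has a $\phi$--invariant bi--ordering and that $H_1(N,\bR)$ is a positive representation of $\Gamma=G\rtimes_\phi\bZ$. Then $\phi$ preserves a bi--ordering of $G$.
\end{prop}
\begin{proof}
By the theorems of Magnus and Witt \cite[Chapter 5]{MKS}, the lower central series $\gamma_k(N)$ has trivial intersection, and $\gamma_k(N)/\gamma_{k+1}(N)$ embeds $\Aut(N)$--equivariantly in $H_1(N,\bR)^{\otimes k}$. By Lemma \ref{l:pos}, each of these quotients has a $\Gamma$--invariant ordering. Declare $u\in G\setminus N$ to be positive if it is positive in $G/N$. Declare $u\in\gamma_k(N)\setminus\gamma_{k+1}(N)$ to be positive if it is positive in $\gamma_k(N)/\gamma_{k+1}(N)$. This defines a positive cone which is invariant under conjugation by $\Gamma$.
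\end{proof}

\section{The universal abelian cover}\label{s:cover}
Let $F$ be free of rank $n\geq2$, let $\phi\in\Aut(F)$, and write $H=F/[F,F]$ and $V=H\otimes\bR$. Let $\mR=\bR[H]$, let $I$ be its augmentation ideal, and let $\mK$ be its field of fractions. We view $\mR$ as a ring of functions on the torus
\[T=\Hom(H,\bC^*).\]

Let $C$ be the module of real $1$--chains in the universal abelian cover of a rose with fundamental group $F$. It is free of rank $n$ over $\mR$, and $C/IC=V$. Each $u\in F$ lifts to a chain $du$ starting at a fixed vertex. The boundary map $\partial:C\to\mR$ sends $du$ to $[u]-1$, and
\[M=\ker\partial=H_1([F,F],\bR)\]
has rank $n-1$. The automorphism $\phi$ induces a bijection $\Phi$ of $C$, given by
\[\Phi(f\,du)=\phi(f)\,d\phi(u)\qquad(f\in\mR).\]
The conjugation action of $F\rtimes_\phi\bZ$ on $M$ factors through $H\rtimes_\phi\bZ$. Here $H$ acts by multiplication and the generator of $\bZ$ acts by $\Phi$.

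Write $C_\mK$ and $M_\mK$ for the extensions of scalars to $\mK$. An {\bf invariant subspace} is a $\mK$--subspace $L\subset C_\mK$ with $\Phi L=L$. Suppose that $L$ has dimension $r\geq1$. Since $\mR$ is a unique factorization domain, the line $\bigwedge^rL$ contains a vector $\kappa\in\bigwedge^rC$ whose coordinates have no common factor. We call it the {\bf Pl\"ucker vector} of $L$. It is unique up to a unit, so that
\begin{equation}\label{e:semi}
\Phi\kappa=\nu h\kappa\qquad\text{for some }\nu\in\bR^*,\ h\in H.
\end{equation}

For $\chi\in\Hom(H,\bC)$ we will expand functions along the curve $s\mapsto e^{s\chi}$ in $T$. Along this curve we have $\partial=s\chi+O(s^2)$. We write $\iota_\chi$ for contraction with $\chi$ in the exterior algebra.

Suppose that $\Delta_\phi$ is irreducible and that $\lambda$ is a root. Choose $\chi\neq0$ with $\chi\circ\phi=\lambda\chi$, taking $\chi$ real if $\lambda$ is real. Irreducibility implies that $\chi$ is injective on $H$. Since distinct exponentials are linearly independent, the map
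\[\mR\to\bC[[s]],\qquad h\mapsto e^{s\chi(h)},\]
is injective. It turns $\phi$ into the substitution $s\mapsto\lambda s$. We call it {\bf expansion along $\lambda$}.

\begin{lemma}\label{l:weights}
Let $L\subset M_\mK$ be an invariant subspace of dimension $r\geq1$, with $\kappa$ and $\nu$ as above.
\begin{enumerate}
\item The vector $\kappa$ vanishes at the trivial character $1\in T$.
\item Suppose that $\Delta_\phi$ is irreducible, with roots $\lambda_1,\ldots,\lambda_n$. For each $i$ there are an integer $a_i\geq1$ and a set $J_i$ of $r$ indices different from $i$ such that
\[\nu=\lambda_i^{a_i}\prod_{j\in J_i}\lambda_j.\]
\end{enumerate}
\end{lemma}
\begin{proof}
The contraction of $\kappa$ with $\partial$ is zero. Expanding along $e^{s\chi}$ gives $\iota_\chi\kappa(1)=0$ for every $\chi$, whence $\kappa(1)=0$.

Now expand along $\lambda_i$, with eigenvector $\chi$, and write $\kappa=s^aw+O(s^{a+1})$ with $w\neq0$. By (1) we have $a\geq1$. As before $\iota_\chi w=0$, so $w\in\bigwedge^r(\ker\chi)$, where the kernel is taken in $V\otimes\bC$. The leading term of \eqref{e:semi} is $\lambda_i^a\phi(w)=\nu w$. The eigenvalues of $\phi$ on $\ker\chi$ are the $\lambda_j$ with $j\neq i$, and (2) follows.
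\end{proof}

Now let $\lambda$ be a positive root of the irreducible polynomial $\Delta_\phi$. Using expansion along $\lambda$, form
\[\hC=\bR[[s]]\otimes_\mR C.\]
This module contains $C$. The action of $H\rtimes_\phi\bZ$ extends to it, with $\Phi(f(s)\otimes u)=f(\lambda s)\otimes\Phi u$.

\begin{lemma}\label{l:plus}
There is a $\Phi$--invariant splitting $\hC=\hC_+\oplus\hC_0$ of $\bR[[s]]$--modules with the following properties.
\begin{enumerate}
\item The rank of $\hC_+$ is the number of positive roots of $\Delta_\phi$. Every $\Phi$--fixed vector lies in $\hC_+$.
\item Every quotient $Y$ of $\hC_+$ by a $\Phi$--invariant submodule is a positive representation of $H\rtimes_\phi\bZ$.
\item If such a quotient $Y$ is torsion--free of rank at least two, then the kernel of $M\to\hC\to Y$ is $M\cap L$ for a proper invariant subspace $L\subset M_\mK$.
\end{enumerate}
\end{lemma}
\begin{proof}
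The space $\hC/s^k\hC$ is finite dimensional. Split it into the sum of the generalized eigenspaces of $\Phi$ with positive eigenvalues and the complementary summand belonging to all other eigenvalues. Since $\Phi s=\lambda s\Phi$, multiplication by $s$ takes the generalized $\mu$--eigenspace into the generalized $\lambda\mu$--eigenspace. As $\lambda>0$, it preserves both summands. The splittings are compatible as $k$ varies, and we pass to the inverse limit. Since $\hC/s\hC=V$, claim (1) follows.

The subspaces $s^kY$ intersect trivially. On $s^kY/s^{k+1}Y$ the group $H$ acts trivially, and $\Phi$ is triangular with positive diagonal entries in a suitable basis. Claim (2) now follows from Lemma \ref{l:pos}.

In (3), the kernel is a $\Phi$--invariant $\mR$--submodule of $M$. The quotient is torsion--free because $\mR$ embeds in $\bR[[s]]$, so the kernel has the form $M\cap L$. The $\bR[[s]]$--span of $M$ has corank one in $\hC$, so its image in $Y$ is nonzero. Thus $L\neq M_\mK$.
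\end{proof}

It remains to understand the invariant subspaces of $M_\mK$.

\section{The intersection form and invariant subspaces}\label{s:form}
In this section $S$ and $\phi$ are a surface and a homeomorphism as in Theorem \ref{t:main}, and $F=\pi_1(S,p)$ with $p\in\partial S$. Choose standard generators $a_i,b_i$, so that the boundary loop is $\prod[a_i,b_i]$. Its lift is the cycle
\begin{equation}\label{e:c}
c=\sum_{i=1}^g(1-[b_i])\,da_i+([a_i]-1)\,db_i\in M.
\end{equation}
We have $\Phi c=c$. The coordinates of $c$ have no common factor, so $C\cap\mK c=\mR c$. Our goal is the following:

\begin{thm}\label{t:inv}
If $\Delta_\phi$ is nondegenerate and has a positive root, then the only invariant subspaces of $M_\mK$ are $0$, $\mK c$ and $M_\mK$.
\end{thm}

We will use two results on Laurent polynomial rings over a field. Bergman \cite[Theorem 1]{B} proved that if a subgroup of $GL_n(\bZ)$ preserves a nonzero ideal of infinite codimension in the group algebra of $\bZ^n$, then a subgroup of finite index preserves a nonzero proper subspace of $\bQ^n$. Swan \cite{Sw} proved that finitely generated projective modules over such rings are free.

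\begin{lemma}\label{l:ideal}
Under the hypotheses of Theorem \ref{t:inv}, every nonzero $\phi$--invariant ideal of $\mR$ has a finite zero set in $T$. If $f\in\mK^*$ and $\phi(f)/f$ is constant, then $f$ is a unit of $\mR$.
\end{lemma}
\begin{proof}
We begin with a well--known argument. Call two roots of $\Delta_\phi$ equivalent if their ratio is a root of unity. Let $B$ be the class of a positive root $\lambda$, and let $m=|B|$. The set $B$ is closed under complex conjugation, so the product of its elements is $\pm\lambda^m$. A Galois automorphism taking $\lambda$ to $\mu\in B$ preserves $B$, whence $\mu^m=\lambda^m$. Thus $B$ consists of the products of $\lambda$ with all $m$th roots of unity. By Galois conjugation, the set of all roots is invariant under multiplication by $m$th roots of unity. Hence $\Delta_\phi$ is a polynomial in $t^m$, and $m=1$.

It follows that for each $k\geq1$ the $k$th powers of the roots are distinct and Galois conjugate. So no power of $\phi$ preserves a nonzero proper subspace of $H\otimes\bQ$, and Bergman's theorem gives the first claim. For the second, write $f$ in lowest terms. Its numerator and denominator generate invariant ideals. A hypersurface in $T$ is infinite, so both are units.
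\end{proof}

We next recall the equivariant intersection form, which is the abelian version of a classical pairing (see Turaev \cite{T}). The module $C$ is the first homology of the universal abelian cover of $S$ relative to the preimage of $p$. For $u,v\in C$, push the endpoints of $v$ slightly along the oriented boundary, either all forwards or all backwards. Let $u\cdot v$ be the average of the two resulting intersection numbers, and put
\[\form uv=\sum_{h\in H}(u\cdot hv)\,h\in\mR.\]
This form is skew--Hermitian for the involution $\overline h=h^{-1}$. Modulo $I$ it is the usual intersection form on $V$. Moreover,
\begin{equation}\label{e:form}
\form{\Phi u}{\Phi v}=\phi\form uv,\qquad \form uc=\pm\partial u.
\end{equation}
The second formula holds because a curve parallel to a boundary component meets an arc only near its endpoints. The sign depends only on orientation conventions.

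Let $\bT\subset T$ be the compact torus of unitary characters. For $x\in\bT$, evaluating $\sqrt{-1}\,\form\cdot\cdot$ at $x$ gives a Hermitian form on $C_x=C\otimes_\mR\bC\cong\bC^{2g}$.

This form is nondegenerate. For $x=1$ this is clear, and the signature is $(g,g)$. For $x\neq1$ we have $\partial_x\neq0$. By \eqref{e:form}, the vector $c(x)$ is not in the radical, and its orthogonal complement is $\ker\partial_x$. The quotient $\ker\partial_x/\bC c(x)$ is the first homology of the capped--off surface with coefficients twisted by $x$, and the form on it is nondegenerate by Poincar\'e duality. So the radical is zero.

By continuity the signature is $(g,g)$ everywhere. The trivial bundle with fibers $C_x$ therefore splits over $\bT$ as $E\oplus E^\perp$, where $E$ is positive definite of rank $g$ and $E^\perp$ is negative definite. The isomorphism class of $E$ does not depend on the splitting. Note that \emph{the projection to $E$ kills no nonzero null vector}.

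For $y\in S^1\times S^1$, let $T_y\subset T$ consist of the characters with $(x(a_g),x(b_g))=y$, and put $\bT_y=T_y\cap\bT$. This is a torus of real dimension $2g-2$.

\begin{lemma}\label{l:chern}
The Euler number of $E$ is $\pm1$. If $g\geq2$, then the Chern class $c_{g-1}(E)$ restricts nontrivially to every $\bT_y$.
\end{lemma}
\begin{proof}
The vector $c(x)$ is null, and it vanishes only at $x=1$. Its projection is therefore a section of $E$ with a single zero. By \eqref{e:c}, the derivative of $c$ at $1$ maps the tangent space of $\bT$ isomorphically onto $\sqrt{-1}\,V$, which consists of null vectors. The derivative of the projected section is thus an injective map between real vector spaces of dimension $2g$. So the zero is transverse, and the Euler number is $\pm1$.

The inclusions of the tori $\bT_y$ are homotopic, so for the second claim we may take $y=(1,1)$. Choose a subsurface $S'$ of genus $g-1$ carrying the first $2g-2$ generators and meeting $\partial S$ in an arc around $p$. Choose a disjoint one--holed torus $S''$ carrying the last handle. For $x\in\bT_y$ the character is trivial on $S''$, and $C_x$ is the orthogonal sum of the corresponding space for $S'$ and the constant space $H_1(S'',\bC)$. Hence $E|_{\bT_y}$ is the sum of a trivial line bundle and the positive bundle $E'$ of $S'$. By the first claim applied to $S'$, we have $c_{g-1}(E')\neq0$.
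\end{proof}

\begin{lemma}\label{l:iso}
Under the hypotheses of Theorem \ref{t:inv}, a totally isotropic invariant subspace $L\subset C_\mK$ has dimension at most one.
\end{lemma}
\begin{proof}
Suppose that $L$ has dimension $r\geq2$. The form on $C_\mK$ is nondegenerate, so $g\geq2$. By \eqref{e:semi}, the coordinates of the Pl\"ucker vector $\kappa$ generate an invariant ideal. By Lemma \ref{l:ideal}, the zero set $Z\subset T$ of $\kappa$ is finite.

Over $T\setminus Z$, the decomposable vector $\kappa$ defines an algebraic subbundle of rank $r$ of the trivial bundle. Its fibers over $\bT\setminus Z$ are totally isotropic. Indeed, this holds on the dense subset of $\bT$ where a given basis of $L$ specializes to a basis of the fiber, and hence everywhere by continuity.

Choose $y$ so that $T_y$ misses $Z$. The coordinate ring of $T_y$ is a Laurent polynomial ring, so the subbundle is trivial over $T_y$ by Swan's theorem. Over $\bT_y$ it projects injectively to $E$. Thus $E|_{\bT_y}$ is the sum of a trivial bundle and a bundle of rank at most $g-2$. This contradicts Lemma \ref{l:chern}.
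\end{proof}

\begin{proof}[Proof of Theorem \ref{t:inv}]
Let $L\subset M_\mK$ be invariant of dimension $r\geq1$, with Pl\"ucker vector $\kappa$. Extend the form to exterior powers by determinants.

Suppose that the form is nondegenerate on $L$. Then $f=\form\kappa\kappa\in\mR$ is nonzero, and $\phi(f)=\nu^2f$ by \eqref{e:semi} and \eqref{e:form}. By Lemma \ref{l:ideal}, $f$ is a unit. This is impossible, since $\kappa(1)=0$ by Lemma \ref{l:weights}.

So the radical $L\cap L^\perp$ is nonzero. As $c$ is orthogonal to $M_\mK$, the subspace $(L\cap L^\perp)+\mK c$ is invariant and totally isotropic. Lemma \ref{l:iso} gives
\[L\cap L^\perp=\mK c.\]
In particular $c\in L$, which is all that Theorem \ref{t:main} requires. It remains to show that $r=1$ or $r=2g-1$.

Write $\kappa=c\wedge\kappa'$ with $\kappa'\in\bigwedge^{r-1}L$. The element $f'=\form{\kappa'}{\kappa'}\in\mK$ is nonzero and independent of the choice of $\kappa'$, because the radical of $L$ is $\mK c$. Again $\phi(f')=\nu^2f'$, so $f'$ is a unit of $\mR$. Let $\xi\in\bigwedge^{r-1}C$ be the contraction of $\kappa$ with the functional $\form\cdot{da_1}$. Then $\xi$ equals $\form c{da_1}\kappa'$ modulo $c\wedge\bigwedge L$, so that
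\[\form\xi\xi=([a_1]-1)([a_1]^{-1}-1)f'\notin I^3.\]
If $\kappa$ vanished to second order at $1$, the left side would lie in $I^4$. Therefore
\[\kappa(e^{s\chi})=s\,\kappa_1(\chi)+O(s^2)\]
for a nonzero linear map $\kappa_1:V^*\to\bigwedge^rV$. Its values are decomposable, being limits of decomposable vectors.

Put $\omega=\sum a_i\wedge b_i\in\bigwedge^2V$ and $v_\chi=\iota_\chi\omega$. The map $\chi\mapsto v_\chi$ is an isomorphism $V^*\to V$, and $c(e^{s\chi})=s\,v_\chi+O(s^2)$ by \eqref{e:c}. Since $c\in L\subset\ker\partial$, taking leading terms gives
\[v_\chi\wedge\kappa_1(\chi)=0,\qquad\iota_\chi\kappa_1(\chi)=0.\]
As $r<2g$, the first equation and exactness of the Koszul complex give $\kappa_1(\chi)=v_\chi\wedge\eta$ for a fixed $\eta\in\bigwedge^{r-1}V$. The second equation becomes $v_\chi\wedge\iota_\chi\eta=0$. This says that $\eta$ is annihilated by all infinitesimal symplectic transvections, which span the symplectic Lie algebra. Hence $\eta$ is a nonzero multiple of $\omega^k$, with $r=2k+1$.

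Finally, let $0\neq v\in V$. Since $v\wedge\omega^k$ is decomposable, so is the image of $\omega^k$ in $\bigwedge(V/\bR v)$. The image of $\omega$ there has rank $2g-2$, which forces $k=0$ or $k=g-1$.
\end{proof}

\section{Fixed points on the space of orderings}
We now assemble the proofs. If $\Delta_\phi$ is irreducible and has a positive root, the corresponding injection $\chi:H\to\bR$ gives a $\phi$--invariant ordering of $H$. By Proposition \ref{p:ext}, it is then enough to embed the real homology of the commutator subgroup in a positive representation.

\begin{proof}[Proof of Theorem \ref{t:main}]
Necessity is the theorem of Clay and Rolfsen \cite{CR}. Conversely, let $\lambda$ be a positive root. The polynomial $\Delta_\phi$ is reciprocal and irreducible of degree at least two, so $\lambda^{-1}$ is a second positive root. By Lemma \ref{l:plus}, the kernel of $M\to\hC_+$ is $M\cap L$ for an invariant subspace $L\subset M_\mK$. The nonzero vector $c$ is fixed by $\Phi$, so it lies in $\hC_+$, and hence $c\notin L$. Theorem \ref{t:inv} gives $L=0$. Thus $M$ embeds in the positive representation $\hC_+$.
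\end{proof}

\begin{proof}[Proof of Theorem \ref{t:other}]
For (1), isotope the homeomorphism so that it fixes a disk pointwise, and let $S$ be the complement of the open disk. The commutator subgroup $N$ of the closed surface group has infinite index, so it is free, and $H_1(N,\bR)=M/\mR c$. Let $Y$ be the quotient of $\hC_+/\bR[[s]]c$ by its torsion submodule. It has rank at least two. By Lemma \ref{l:plus}, the kernel of $M\to Y$ is $M\cap L$ for a proper invariant subspace $L$ of $M_\mK$, which contains $c$. By Theorem \ref{t:inv} we have $L=\mK c$. So $M/\mR c$ embeds in the positive representation $Y$.

For (2), by Lemma \ref{l:plus} it suffices to show that $M_\mK$ has no invariant subspace of dimension $r$ with $1\leq r\leq n-2$. Consider the vectors $(m_i)\in\bZ^n$ with $\prod\lambda_i^{m_i}=1$. Their rational span is Galois--invariant, and it contains $\mathbf 1=(1,\ldots,1)$ because $\det\phi=\pm1$. By double transitivity, $\bQ^n/\bQ\mathbf 1$ is an irreducible representation of the Galois group. The span is not all of $\bQ^n$, since $\Delta_\phi$ has a positive root other than $1$. It is therefore $\bQ\mathbf1$.

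Suppose that such an invariant subspace exists. Lemma \ref{l:weights} gives $n$ expressions for $\nu$ as a monomial in the roots, and their exponent vectors must differ by multiples of $\mathbf 1$. Each of these vectors has smallest entry zero, since $r+1<n$. So they are all equal. But the $i$th entry of the $i$th vector is positive for every $i$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:braid}]
Let $N$ be the kernel of the exponent sum $F_n\to\bZ$. The braid acts trivially on the quotient. The module $W=H_1(N,\bR)$ is free over $\bR[x^{\pm1}]$, where $x$ is the deck transformation, and $\beta$ acts on it by $B_\beta(x)$. Letting $t$ act as $\beta$ makes $W$ a module over $A=\bR[x^{\pm1},t^{\pm1}]$.

Take a composition series of the $\bR(x)[t^{\pm1}]$--module $W\otimes\bR(x)$ and intersect it with $W$. Each resulting quotient is a finitely generated $A$--submodule of the fraction field of $A/(f)$, for some irreducible factor $f$ of $P_\beta$. After clearing denominators, it embeds in $A/(f)$.

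Let $\mathfrak m\subset A/(f)$ be the maximal ideal of a zero of $f$ with positive coordinates. By Krull's theorem, the powers of $\mathfrak m$ intersect trivially. On each $\mathfrak m^k/\mathfrak m^{k+1}$, both $x$ and $t$ act by positive scalars. Hence $W$ is positive by Lemma \ref{l:pos}, and Proposition \ref{p:ext} applies.

For the last claim, $B_\beta(1)$ is the reduced permutation representation of $\beta$. So $P_\beta(1,1)=0$ if the closure has at least two components. If $P_\beta$ is irreducible over $\bQ$, then its absolutely irreducible factors are Galois conjugate, and they all vanish at $(1,1)$.
\end{proof}

\section{Faithfulness}
Here we use the theorem of Magnus that two elements of a free group with the same normal closure are conjugate up to inversion \cite[Section 4.4]{MKS}. The same statement holds for closed orientable surface groups \cite{Bo}.

\begin{proof}[Proof of Proposition \ref{p:faithful}]
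Suppose that $\phi$ fixes every point of $O(G)$, and let $R$ be a normal subgroup with $G/R$ bi--orderable. Restrict a bi--ordering of $G$ to $R$. Extend it lexicographically to $G$ in two ways, using a bi--ordering of $G/R$ and its opposite. The two extensions give an element the same sign exactly when it lies in $R$. Hence $\phi(R)=R$, and $\phi$ preserves every bi--ordering of $G/R$.

Taking $R=[G,G]$ shows that $\phi$ acts trivially on homology, since $GL_n(\bZ)$ acts faithfully on $O(\bZ^n)$ by \cite{K}. Next let $a$ be a member of a free basis, or a nonseparating simple loop in the surface case. The quotient of $G$ by the normal closure of $a$ is free, or is the free product of $\bZ$ and an orientable surface group. Such groups are bi--orderable. Thus $a$ and $\phi(a)$ have the same normal closure and the same nonzero homology class, so they are conjugate.

In the surface case, $\phi$ is represented by an orientation--preserving mapping class which commutes with all nonseparating Dehn twists. It is therefore central. A central mapping class acting trivially on homology is trivial \cite{FM}.

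In the free case, let $x_1,\ldots,x_n$ be a basis, and adjust $\phi$ by an inner automorphism so that $\phi(x_1)=x_1$. For $i\neq j$, the element $x_ix_j$ belongs to a basis, so $\phi(x_ix_j)$ has cyclic length two. Applying this to $x_1x_i$ gives $\phi(x_i)=x_1^{k_i}x_ix_1^{-k_i}$ for some integer $k_i$. Applying it to $x_ix_j$ with $i,j>1$ gives $k_i=k_j$. So $\phi$ is inner.
\end{proof}

\section{Some final examples}\label{s:ex}
Both halves of the nondegeneracy hypothesis are needed in Corollary \ref{c:knots}. Recall that in a bi--orderable group, an element which commutes with a nonzero power of $u$ also commutes with $u$.

The connected sum of the figure--eight knot and the trefoil is fibered. Its Alexander polynomial $(t^2-3t+1)(t^2-t+1)$ has a positive root and is not a polynomial in $t^m$ for $m>1$. Its group contains the trefoil group $\langle u,v\mid u^2=v^3\rangle$, so it is not bi--orderable.

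The $(3,1)$--cable of the figure--eight knot is also fibered. Its Alexander polynomial $t^6-3t^3+1$ has a positive root. It is irreducible, because $(3+\sqrt5)/2$ is the square of the fundamental unit of $\bQ(\sqrt5)$ and so is not a cube there. In the fundamental group of the cable space, the exceptional fiber is not central but its cube is. So this knot group is not bi--orderable either.

Finally, consider the fibered knots $6_2$ and $7_6$, with Alexander polynomials
\[t^4-3t^3+3t^2-3t+1\qquad\text{and}\qquad t^4-5t^3+7t^2-5t+1.\]
Each is nondegenerate and has roots $\lambda^{\pm1},\alpha^{\pm1}$, where $\lambda>1$ and $\alpha$ is nonreal of modulus one. The quotient $\gamma_2(F)/\gamma_3(F)=\bigwedge^2H$ has an invariant sublattice on which the eigenvalues are the four nonreal numbers $\lambda^{\pm1}\alpha^{\pm1}$. So the monodromy preserves none of the standard orderings of \cite{K}, which come from the lower central series of $F$. Nevertheless, both knot groups are bi--orderable by Corollary \ref{c:knots}.

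For these two knots, one can reach the same conclusion without Section \ref{s:form}. Let $L\subset M_\mK$ be the invariant subspace spanned by the kernel of $M\to\hC_+$. It has dimension at most two, which is the rank of $\hC_0$.

If $\dim L=1$, then the Pl\"ucker vector lies in $\hC_0$. The leading term of \eqref{e:semi} gives $\nu=\lambda^a\alpha^{\pm1}$, which is impossible because $\nu$ is real. If $\dim L=2$, apply Lemma \ref{l:weights} to the roots $\lambda$ and $\lambda^{-1}$. Since $\nu$ is real, in both cases the other two roots in the product must be $\alpha$ and $\alpha^{-1}$. Then $\nu=\lambda^a=\lambda^{-b}$ with $a,b\geq1$, which is again impossible. So $L=0$, and Proposition \ref{p:ext} provides the bi--ordering.

\end{document}
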